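\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rmk}[theor]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ai}{\hat{\iota}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\lends}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\interior}{int}

\title{Realizing automorphisms of homology by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
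Fanoni, Hensel and Vlamis determined which automorphisms of the first homology of an infinite-type surface are induced by mapping classes. We give a short proof of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

The mapping class group of an oriented surface $S$ acts on first homology, and one of the oldest questions about it asks for the image of the resulting representation
\[ \rho_S\co \mcg(S)\to\Aut(H_1(S;\Z)). \]
When $S$ is closed, the answer goes back to Burkhardt \cite{Burkhardt}: the only constraint is the algebraic intersection form $\ai$.

When $S$ has several ends there are further constraints, which Fanoni, Hensel and Vlamis \cite{FHV} encoded in the \emph{homology end filtration}. This is the family $\filt$ of subgroups of $H_1(S;\Z)$ carried by \emph{flare surfaces}, which are certain unbounded subsurfaces with connected boundary (Definition~\ref{def:side}). Given an end $e$, let $\filt_e\subset\filt$ consist of the subgroups carried by flare surfaces having $e$ as an end. Given a separating curve $\delta$ with $[\delta]\neq0$, let $\lends([\delta])$ be the set of ends on its left. Mapping classes clearly preserve $\ai$ and permute $\filt$. The main theorem of \cite{FHV} says that, up to a sign, nothing else is needed. It applies to surfaces satisfying the following condition.
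\begin{quote}
$(\star)$ The surface is planar with at least four ends, or has positive genus and at least three ends, or is Jacob's ladder (it has exactly two ends, both non-planar).
\end{quote}
This includes all finite-type surfaces with at least four punctures, and all infinite-type surfaces except the Loch Ness monster with at most one puncture.

\begin{theorintro}[{\cite[Theorems 2 and 5.1]{FHV}}]\label{main}
Suppose that $S$ satisfies $(\star)$, and that $\phi\in\Aut(H_1(S;\Z))$ preserves $\ai$ and permutes $\filt$.
\begin{enumerate}[i)]
\item The image of $\rho_S$ contains precisely one of $\phi$ and $-\phi$.
\item $\phi$ permutes the classes of separating simple closed curves.
\item There is a unique homeomorphism $f_\phi$ of $\Ends(S)$ with $\phi(\filt_e)=\filt_{f_\phi(e)}$ for every end $e$. The automorphism $\phi$ is in the image of $\rho_S$ if and only if
\[ f_\phi(\lends([\delta]))=\lends(\phi([\delta])) \]
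for one, equivalently for every, separating simple closed curve $\delta$ with $[\delta]\neq 0$.
\end{enumerate}
\end{theorintro}

Our purpose is to give a short, self-contained proof of Theorem~\ref{main}. The only realization result we assume is Burkhardt's. The two exceptional surfaces can be treated in the same way (Remark~\ref{rmk:ness}).

\smallskip
The proof rests on two observations. Cut $S$ along the boundary of a large compact subsurface $K$, and let $X_1,\dots,X_k$ be the unbounded pieces. Essentially by hypothesis, $\phi$ takes the homology of $X_i$ to that of some subsurface $Y_i$, though the $Y_i$ may overlap badly.

The first observation is that the single relation $\sum[\partial X_i]=0$ controls both the ends and the sign. Viewing separating classes as functions on $\Ends(S)$ modulo constants, $\phi$ turns this relation into the statement that some nonzero functions with disjoint supports add up to a constant. So the supports cover $\Ends(S)$, and the constant is the sign in part i).

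The second is that there is no need to disentangle the $Y_i$ inside $S$. We glue disjoint copies of them to $K$ \emph{abstractly}, in place of the $X_i$. The new surface coincides with $S$ outside a compact set, so the compact case of the theorem identifies it with $S$. This identification realizes $\phi$ on $K$ and puts all the $Y_i$ in position at once.

\subsection{Relation to earlier work}
The only previous proof we know is that of \cite{FHV}. It first constructs $f_\phi$ from the ultrafilters of the poset $\filt$. It then shows that separating classes are preserved, and compares their orientations by a case analysis. Finally it builds a homeomorphism, realizing handles by curves and moving flare surfaces into nested position one at a time. The two observations above replace these steps. In particular, $f_\phi$ plays no role in our construction, and parts ii) and iii) are read off from the homeomorphism at the end.

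We do keep the concluding back-and-forth argument of \cite{FHV}, which comes from Richards' classification of surfaces \cite{Richards}. Lemma~\ref{lem:monotone} is a version of \cite[Lemma 4.3]{FHV}. The facts in Section~\ref{sec:prelim} are standard, and we prove them for completeness; for Lemma~\ref{lem:radical}, compare \cite[Lemma 2.3]{FHV} and the separating homology of \cite{APV}. For the kernel of $\rho_S$ see \cite{AGKMTW}, and for general background see \cite{AV}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the compact case. The first observation is carried out in Section~\ref{sec:filtration}. The second is carried out in Section~\ref{sec:proof}, where we prove Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

Surfaces are connected, oriented and second countable, and all homeomorphisms and embeddings between surfaces or curves preserve orientation. The surface $S$ has no boundary and, until Remark~\ref{rmk:ness}, satisfies $(\star)$. Subsurfaces are closed subsets, and lie to the left of their boundary curves. Curves are simple, closed and oriented. A \emph{puncture} is an isolated planar end.

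We write $H=H_1(S;\Z)$ and $E=\Ends(S)$. For a subsurface $X$ with compact boundary, $H(X)$ is the image of $H_1(X;\Z)$ in $H$, and $E(X)$ is the clopen set of ends having a neighborhood in $X$.

\subsection{Sides and cores}

\begin{defin}\label{def:side}
A \emph{side} is a subsurface $X\subset S$ bounded by one separating curve, such that $E(X)$ is non-empty and $E\ssm E(X)$ is neither empty nor a single puncture. A \emph{flare surface} is a side other than a once-punctured disk,\footnote{Once-punctured disks are excluded in \cite{FHV} by the convention that boundary curves are essential. If they are admitted, Lemma~\ref{lem:partners} holds by hypothesis and nothing else changes.} and $\filt=\{H(X)\mid X\text{ a flare surface}\}$.

A \emph{core} is a compact subsurface $K$ such that the closures of the components of $S\ssm K$ are sides. We call these the \emph{sides of $K$}.
\end{defin}

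Every compact set lies in the interior of a core. Indeed, $S$ is exhausted by compact subsurfaces whose complementary components are unbounded and have connected boundary. Eventually there are at least three such components, or two if $S$ is Jacob's ladder, and then their closures are sides. In particular, every end has arbitrarily small neighborhoods that are sides.

If $X$ is a side and $K$ is a core with $\partial X\subset\interior K$, then each side of $K$ is contained in $X$ or disjoint from $X$. Thus $X$ is the union of the compact subsurface $X\cap K$ and some of the sides of $K$.

\subsection{Homology of sides}

\begin{lemma}\label{lem:projection}
For every core $K$ there is a projection $\pi_K\co H\to H(K)$ such that $\pi_K(H(X))=H(X\cap K)$ for every side $X$ with $\partial X\subset\interior K$. The inclusions of $K$ and of $X\cap K$ in $S$ are injective on first homology.
\end{lemma}

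\begin{proof}
An unbounded subsurface $Z$ with one boundary curve retracts onto $\partial Z$. Indeed, intersection with a proper ray starting on $\partial Z$ is a class in $H^1(Z;\Z)=[Z,S^1]$ that restricts to a generator on $\partial Z$. Retracting each side of $K$ in this way gives a retraction $S\to K$ that takes $X$ onto $X\cap K$; let $\pi_K$ be the induced map. Retracting the closure of $S\ssm X$ onto $\partial X$ as well shows that $X\cap K$ is also a retract of $S$.
\end{proof}

Let $R\subset H$ be the radical of $\ai$, and let $C(E,\Z)$ be the group of locally constant functions $E\to\Z$. We write $\one_A$ for the indicator function of $A$, and $\lends(\delta)$ for the set of ends to the left of a separating curve $\delta$.

\begin{lemma}\label{lem:radical}
There is an isomorphism $R\cong C(E,\Z)/\{\text{constants}\}$ taking $[\delta]$ to $\one_{\lends(\delta)}$ for every separating curve $\delta$. For every side $X$, it takes $R\cap H(X)$ to the classes of the functions that are constant on $E\ssm E(X)$.
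\end{lemma}

\begin{proof}
Let $K$ be a core with sides $X_1,\dots,X_k$. Then $R\cap H(K)$ is the radical of $H_1(K;\Z)$, so it is generated by the $[\partial X_i]$ subject only to $\sum[\partial X_i]=0$. Sending $[\partial X_i]$ to $\one_{E(X_i)}$ identifies it with the functions that are constant on each $E(X_i)$, modulo constants. A separating curve $\delta\subset\interior K$ is homologous to the sum of the $\partial X_i$ on its left, so $[\delta]$ goes to $\one_{\lends(\delta)}$. Hence these identifications are compatible as $K$ grows, and their union is the required isomorphism.

An element of $R\cap H(X)$ lies in the radical of $H_1(X\cap K;\Z)$ for some large $K$, so it is a combination of the $[\partial X_i]$ with $X_i\subset X$. Conversely, all such combinations lie in $R\cap H(X)$. This proves the last claim.
\end{proof}

We use this identification from now on. Each element of $R\cap H(X)$ has a unique representative vanishing outside $E(X)$, so $R\cap H(X)\cong C(E(X),\Z)$. If $A$ is a non-empty proper clopen subset of $E$, then the class of $\one_A$ is primitive in $R$, has infinite order, and determines $A$. In particular $\lends([\delta])$ is well defined when $[\delta]\neq0$.

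\subsection{Compact surfaces}

Burkhardt's theorem \cite[Theorem 6.4]{FM}, together with the classification of closed surfaces, says that every $\ai$-preserving isomorphism between the first homology groups of two closed surfaces is induced by a homeomorphism. We need its familiar extension to surfaces with boundary.

\begin{lemma}\label{lem:compact}
Let $M,N$ be compact surfaces and $g\co\partial M\to\partial N$ a homeomorphism. Let $\theta\co H_1(M;\Z)\to H_1(N;\Z)$ be a surjective homomorphism that preserves $\ai$ and satisfies $\theta([c])=[g(c)]$ for each boundary curve $c$. Then $g$ extends to a homeomorphism $M\to N$ inducing $\theta$.
\end{lemma}

\begin{proof}
Let $B\subset H_1(M;\Z)$ be the span of the boundary classes, and let $\widehat M,\widehat N$ be obtained by capping the boundary curves with disks. Then $\theta$ descends to an $\ai$-preserving surjection $H_1(\widehat M;\Z)\to H_1(\widehat N;\Z)$, which is injective since $\ai$ is now non-degenerate. Realize it by a homeomorphism $\widehat M\to\widehat N$. After an isotopy moving the disks into place, this restricts to a homeomorphism $G\co M\to N$ extending $g$.

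The automorphism $G_*^{-1}\theta$ is the identity on $B$ and modulo $B$. Such automorphisms form a group isomorphic to $\Hom(H_1(\widehat M;\Z),B)$. It is generated by the maps $x\mapsto x+\ai([\gamma],x)[c]$, with $\gamma$ a non-separating curve and $c$ a boundary curve. If $\gamma'$ is a band sum of $\gamma$ and $c$, then the product of Dehn twists $T_{\gamma'}T_\gamma^{-1}$ fixes $\partial M$ and induces this generator or its inverse. So we can correct $G$ by Dehn twists.
\end{proof}

\section{Automorphisms of the homology end filtration}\label{sec:filtration}

Fix $\phi$ as in Theorem~\ref{main}. Note that $\phi(R)=R$, and that $\phi^{-1}$ satisfies the same hypotheses. We say that a side $Y$ is a \emph{partner} of a side $X$ if $\phi(H(X))=H(Y)$.

\begin{lemma}\label{lem:monotone}
If $Z$ and $X$ are sides with $H(Z)\subset H(X)$, then $E(Z)\subset E(X)$.
\end{lemma}

\begin{proof}
Suppose $e\in E(Z)\ssm E(X)$, and take a side $W\subset Z\ssm X$ around $e$. Then $H(W)$ is both contained in and orthogonal to $H(X)$, so $W$ is planar. Since $E\ssm E(X)$ is not a single puncture, it contains an end $e'\neq e$, and we may shrink $W$ so that $e'\notin E(W)$. Now $[\partial W]=\one_{E(W)}$ lies in $H(X)$ but is not constant on $E\ssm E(X)$, contradicting Lemma~\ref{lem:radical}.
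\end{proof}

\begin{lemma}\label{lem:partners}
Every side has a partner.
\end{lemma}

\begin{proof}
Flare surfaces have partners by hypothesis. A once-punctured disk around a puncture $p$ carries the subgroup $\Z\one_p$. It suffices to find a side $Z$ of finite genus with $R\cap H(Z)\subset\Z\phi(\one_p)$. Indeed, $C(E(Z),\Z)$ is then cyclic, so $E(Z)$ is a single puncture $q$. As $\one_q$ is primitive, $\phi(\one_p)=\pm\one_q$, and a once-punctured disk around $q$ is a partner.

If $S$ has positive genus, take a flare surface of genus one whose only end is $p$, and let $Z$ be a partner of it. Then $H(Z)$ has finite rank and $R\cap H(Z)=\Z\phi(\one_p)$, as required.

If $S$ is planar, then $H=R$ and there are at least four ends. Partition $E\ssm\{p\}$ into non-empty clopen sets $A_1,A_2,A_3$, and take flare surfaces $X_i$ with $E(X_i)=\{p\}\cup A_i$ and partners $Y_i$. By Lemma~\ref{lem:radical}, any two of the $H(X_i)$ intersect in $\Z\one_p$, so any two of the $H(Y_i)$ intersect in $\Z\phi(\one_p)$. If the three sets $E(Y_i)$ were pairwise disjoint, the same lemma would give $H(Y_1)\cap H(Y_2)=0$. So two of the $Y_i$ share an end, and any side $Z$ contained in both will do.
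\end{proof}

We can now read off the sign of $\phi$. To treat two cases at once, we also declare $S$ to be a partner of itself, with $\partial S=\emptyset$.

\begin{prop}\label{prop:sign}
There is a unique $\varepsilon=\varepsilon(\phi)\in\{\pm1\}$ such that $\phi([\partial X])=\varepsilon[\partial Y]$ whenever $Y$ is a partner of $X$. Moreover, let $K$ be a core with $\partial X\subset\interior K$, and choose a partner $Y_i$ for each side $X_i$ of $K$. Then
\begin{equation}\label{eq:partition}
E(Y)=\bigsqcup_{X_i\subset X}E(Y_i).
\end{equation}
\end{prop}

\begin{proof}
First, partners of disjoint sides have no common end. Otherwise both partners would contain some side $Z$. By Lemma~\ref{lem:partners} for $\phi^{-1}$, there is a side $Z'$ with $H(Z')=\phi^{-1}(H(Z))$, and by Lemma~\ref{lem:monotone} its ends would belong to both of the disjoint sides.

So the sets $E(Y_i)$ are pairwise disjoint. Represent $\phi([\partial X_i])\in R\cap H(Y_i)$ by a function $u_i\neq0$ vanishing outside $E(Y_i)$. Since $\sum[\partial X_i]=0$, the function $\sum u_i$ is a constant $\varepsilon$. The $u_i$ have disjoint supports, so $\varepsilon\neq0$, the sets $E(Y_i)$ cover $E$, and $u_i=\varepsilon\one_{E(Y_i)}$. As $[\partial X_i]$ is primitive in $R$, we have $\varepsilon=\pm1$.

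If $X_i\subset X$, then $E(Y_i)\subset E(Y)$ by Lemma~\ref{lem:monotone}. Otherwise $X_i$ is disjoint from $X$, so $E(Y_i)$ is disjoint from $E(Y)$. This proves \eqref{eq:partition}, and hence
\[ \phi([\partial X])=\sum_{X_i\subset X}u_i=\varepsilon\one_{E(Y)}=\varepsilon[\partial Y]. \]
When $X$ is a side, this equation determines $\varepsilon$. One core $K$ serves for any two given sides, so $\varepsilon$ depends only on $\phi$.
\end{proof}

Clearly $\varepsilon(-\phi)=-\varepsilon(\phi)$ and $\varepsilon(\phi^{-1})=\varepsilon(\phi)$. If $\phi$ is induced by a homeomorphism $f$, then $\varepsilon(\phi)=1$, because $f(X)$ is a partner of $X$.

\section{Proof of the main theorem}\label{sec:proof}

We will show that $\phi$ is induced by a homeomorphism whenever $\varepsilon(\phi)=1$. An embedding $h\co P\to S$ of a subsurface \emph{induces $\phi$} if $[h(z)]=\phi([z])$ for every $1$-cycle $z$ in $P$. The next lemma provides both the first step and the inductive step of the construction.

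\begin{lemma}[Regluing]\label{lem:reglue}
Assume $\varepsilon(\phi)=1$. Let $X$ be $S$ or a side, and let $Y$ be a partner of $X$. Let $K$ be a core with $\partial X\subset\interior K$, put $P=X\cap K$, and let $X_1,\dots,X_k$ be the sides of $K$ contained in $X$. Then every homeomorphism $\partial X\to\partial Y$ extends to an embedding $h\co P\to Y$ inducing $\phi$, such that the curves $h(\partial X_i)$ bound partners of the $X_i$ whose disjoint union is the closure of $Y\ssm h(P)$.
\end{lemma}

\begin{proof}
Choose any partners $Y_i$ of the $X_i$. Take a core $L$ containing $\partial Y$ and all the $\partial Y_i$ in its interior, and so large that $\phi(H(P))\subset H(L)$. Put $N=Y\cap L$ and $N_i=Y_i\cap L$. Applying $\phi$ and then $\pi_L$ to the equality $H(X)=H(P)+\sum H(X_i)$ gives
\begin{equation}\label{eq:onto}
H(N)=\phi(H(P))+\sum H(N_i).
\end{equation}

Form a compact surface $M$ from $P$ and disjoint copies of the $N_i$, by gluing $\partial Y_i\subset N_i$ to $\partial X_i\subset P$ for each $i$. By Mayer--Vietoris, $H_1(M;\Z)$ is the quotient of $H_1(P;\Z)\oplus\bigoplus H_1(N_i;\Z)$ by the relations $[\partial X_i]=[\partial Y_i]$. Since $\phi([\partial X_i])=[\partial Y_i]$, we obtain a homomorphism
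\[ \theta\co H_1(M;\Z)\to H(N)\cong H_1(N;\Z) \]
by using $\phi$ on $P$ and the inclusion in $S$ on each $N_i$. It is surjective by \eqref{eq:onto}, and it preserves $\ai$ on each summand. Distinct summands are orthogonal in $M$. So are their images, which lie in the pairwise orthogonal subgroups $\phi(H(P)),\phi(H(X_1)),\dots,\phi(H(X_k))$. Thus $\theta$ preserves $\ai$.

By \eqref{eq:partition}, a side $Z$ of $L$ lies in $Y$ if and only if it lies in some $Y_i$, and this $i$ is unique. Hence $\partial M$ consists of $\partial X$ and the curves $\partial Z$ with $Z\subset Y$, while $\partial N$ consists of $\partial Y$ and the same curves. Let $g\co\partial M\to\partial N$ be the given map on $\partial X$ and the identity on each $\partial Z$. We have $\theta([\partial X])=[\partial Y]$ and $\theta([\partial Z])=[\partial Z]$. By Lemma~\ref{lem:compact}, $g$ extends to a homeomorphism $G\co M\to N$ inducing $\theta$.

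The embedding $h=G|_P$ induces $\phi$. The closure of $Y\ssm h(P)$ is the disjoint union of the subsurfaces
\[ Y_i'=G(N_i)\cup\bigcup_{Z\subset Y_i}Z, \]
and $\partial Y_i'=h(\partial X_i)$. Each $Y_i'$ has the same ends as $Y_i$, so it is a side. Finally, the definition of $\theta$ gives $H(G(N_i))=H(N_i)$, so $H(Y_i')=H(Y_i)=\phi(H(X_i))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\varepsilon(\phi)=1$. Call an embedding $h\co K\to S$ of a core \emph{good for $\phi$} if it induces $\phi$, its image is a core, and for each side $X$ of $K$ the side of $h(K)$ bounded by $h(\partial X)$ is a partner of $X$. Lemma~\ref{lem:reglue} with $X=Y=S$ provides a good embedding.

A good embedding $h$ of $K$ extends to a good embedding of any core $K'$ with $K\subset\interior K'$. To see this, apply Lemma~\ref{lem:reglue} to each side $X$ of $K$, the corresponding side of $h(K)$, the core $K'$ and the boundary map $h|_{\partial X}$. The extension induces $\phi$ because $H_1(K';\Z)$ is generated by cycles in $K$ and in the pieces $X\cap K'$.

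Also, $h$ is good for $\phi$ if and only if $h^{-1}$ is good for $\phi^{-1}$. So we may extend $h$ and $h^{-1}$ alternately, in such a way that the interiors of the domains and of the images both exhaust $S$. The union of these embeddings is a homeomorphism of $S$ inducing $\phi$.

In general, this shows that $\varepsilon\phi=f_*$ for some homeomorphism $f$, where $\varepsilon=\varepsilon(\phi)$. The automorphism $-\varepsilon\phi$ has sign $-1$, so it is not in the image of $\rho_S$. This proves i). For every separating curve $\delta$ we have $\phi([\delta])=\varepsilon[f(\delta)]$, which proves ii).

For iii), let $f_\phi$ be the action of $f$ on $E$. Since $\phi$ and $f_*$ act in the same way on subgroups, $\phi(\filt_e)=\filt_{f_\phi(e)}$. For uniqueness, note that $e$ is the only end common to all flare surfaces around $e$: if $e$ is a puncture, use the flare surfaces chosen in the proof of Lemma~\ref{lem:partners}, and otherwise use small sides. By Lemma~\ref{lem:monotone}, $\filt_e$ therefore determines $e$. Finally, if $[\delta]\neq0$, then $\lends(\phi([\delta]))=\lends(\varepsilon[f(\delta)])$ is $f_\phi(\lends([\delta]))$ when $\varepsilon=1$, and is its complement when $\varepsilon=-1$.
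\end{proof}

\begin{rmk}\label{rmk:ness}
The same construction recovers \cite[Theorem 3.1]{FHV}: on the Loch Ness monster with at most one puncture, every automorphism $\phi$ that preserves $\ai$ and fixes $R$ pointwise is induced by a mapping class.

Suppose that there is one puncture. Redefine a side to be a subsurface with connected boundary and exactly one of the two ends, and require partners to have the same end. Section~\ref{sec:prelim} is unaffected, and the conclusions of Proposition~\ref{prop:sign} hold trivially with $\varepsilon=1$. So we only need partners to exist.

Given a core $K$, let $W$ be the span of a symplectic basis of curves in $K$, so that $H(K)=W\oplus R$. Take a core $L\supset K$ with $\phi(W)\subset H(L)$. The orthogonal complements of $W$ and $\phi(W)$ in $H(L)$ have the same rank, and each is the sum of $R$ and a unimodular symplectic lattice. Hence $\phi|_{H(K)}$ extends to an automorphism of $H(L)$ preserving $\ai$ and fixing $R$. By Lemma~\ref{lem:compact}, $\phi$ agrees on $H(K)$ with a homeomorphism $g$ supported in $L$. If $X$ is a side around the puncture and $K$ is large, then $H(X)\subset H(K)$, so $g(X)$ is a partner of $X$. The opposite side $X'$ satisfies $H(X')=H(X)^\perp$, so $g(X')$ is a partner of $X'$.

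If there is no puncture, remove a point, extend $\phi$ by the identity on the new summand $R\cong\Z$, realize the extension, and fill the point back in.
\end{rmk}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
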